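\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\begin{frontmatter}

\title{Phase transitions of spherical surfaces supported by elastic chains:
the limits of long chains and of large rigid junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spherical surface model whose only stiffness comes from elastic chains
attached to rigid junctions is studied analytically. Its transition has been
known from simulations at two chain lengths. We prove that a transition exists
in the limit of long chains, at a bending rigidity $b$ between $0.093L^2$ and
$0.670L^2$, where $L$ is the chain length. The chains are straight above this
window and bent below it. If only one family of parallel chains is stiff, the
limit is solved exactly and the transition is of second order. For the shortest
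chains and junctions of large size $R$, the original model has a first-order
transition at exactly $b=R^2/21$. The order at the simulated parameters is not
settled.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Triangulated surfaces with Gaussian bonds and a curvature energy are the usual
discrete form of the membrane model of Helfrich, Polyakov and Kleinert
\cite{HPK}. They crumple when the bending rigidity is lowered. The order of this
transition has been discussed by renormalization group methods \cite{PKN} and by
simulations \cite{KD}.

A cell membrane owes much of its stiffness to a skeleton. Endo, Egashira, Obata
and Koibuchi \cite{EEOK} considered a sphere on which only a network of chains
resists bending, the chains being attached to rigid plates. They simulated
chains of $L=6$ and $L=11$ bonds with plates of size $R=0.1$, and concluded that
the transition is of first order, as it is for elastic junctions \cite{K1}. The
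later work on this model \cite{K2} and on its relatives \cite{K3,K4} is also
numerical. In one relative, the meshwork with rigid junctions, the bending
energy appears to be continuous \cite{K3}.

We know of no proof that the model of \cite{EEOK} has a transition, and of no
prediction of how the transition point depends on $L$. The proofs of first-order
transitions in \cite{vES,BK} use reflection positivity. This is not available
here in its usual form, because a reflected chain is folded back on itself.
Recent results on non-convex gradient models \cite{BCS} concern scalar fields.

In this Letter we keep the Hamiltonian, the rigid plates and the spherical
topology of \cite{EEOK}, and apply no tension or pressure. Our main result,
Theorem~\ref{T1}, is that the model has a transition at $b$ of order $L^2$ when
the chains are long. Theorems~\ref{T2} and \ref{T3} give the exact transition
point and the order in two solvable cases. All three are limit theorems: $L$ or
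$R$ tends to infinity together with the number of junctions. The number of
junctions may be sent to infinity first, as in the limit of Lebowitz and Penrose
\cite{LP}.

Several ideas are borrowed. The lower bound on the free energy combines
Thomson's principle for electrical networks \cite{DS} with a Fourier estimate
for unit vectors in the spirit of Luttinger and Tisza \cite{LT}. The upper bound
closes the chains by the device of Faddeev and Popov \cite{FP}. Related
instabilities are known for an elastic loop bounding a soap film \cite{GM} and
for polymers on a fluctuating surface \cite{Gol}.

\section{Triangulated surfaces}
Put $K=L+2$ and divide each edge of the icosahedron into $mK$ bonds. Every $K$-th
line of the resulting triangular lattice belongs to the skeleton, which has
$N_J=10m^2+2$ junctions and $M=30m^2$ chains. A junction consists of a vertex and
its neighbors. It is realized in $\mathbb R^3$ as a rigid regular hexagon of edge
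$R$, or as a pentagon at twelve places.

The bonds of a chain are numbered $0,\dots,L+1$. Bonds $0$ and $L+1$ are the
virtual bonds, which join the center of a plate to a corner. The triangles
bounded by the chains are the compartments. Intrinsic lengths are measured in
units of the compartment side, so that parallel skeleton lines are $w=\sqrt3/2$
apart.

For comparison we also use a \emph{parallel model}. It has the same lattice and
plates on a torus of $m\times m$ skeleton cells, but only the $M=m^2$ chains of
one direction are stiff. The bonds in the other two directions are ordinary
Gaussian bonds. Below, ``chain'' means a stiff chain.

\section{Model}
Write the bond vectors of a chain as $\tau_i=r_it_i$ with $|t_i|=1$, and put
$\Delta_i=t_{i+1}-t_i$. The Hamiltonian is $S=S_1+bS_2$, where
\begin{equation}
S_1=\sum_{(ij)}(X_i-X_j)^2,\qquad
S_2=\sum_{\rm chains}\sum_{i=0}^{L}(1-t_i\cdot t_{i+1})
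=\frac12\sum|\Delta_i|^2 .
\end{equation}
We include the bonds of the plates in $S_1$, which only adds a constant. The
number of terms in $S_2$ is $N_S'=(L+1)M$. The partition function $Z$ is the
integral of $e^{-S}$ over the vertices and over the translations and rotations
of the plates, with the center of one plate fixed.

The vertices that lie neither on a chain nor on a plate are Gaussian variables.
Integrating them out gives
\begin{equation}
Z=Z_0\int e^{-\D-bS_2},
\end{equation}
where $\D$ is the minimum of $S_1$ over these vertices and $Z_0$ does not depend
on $b$. For long chains we fix $R$, put $b=\beta L^2$, and define
\begin{equation}\label{free}
f(\beta)=-\frac1{LM}\log\frac Z{Z_0}+\log\omega,\qquad
\omega=\frac{4\pi}{b}\Big(\frac e{6L}\Big)^{3/2}.
\end{equation}
The weight $\omega$ will turn out to be that of one bond in a flat sheet. The
function $f+\log\beta$ is concave, and
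\begin{equation}\label{deriv}
\frac{b\langle S_2\rangle}{LM}=1+\beta f'(\beta).
\end{equation}
If the integral is restricted to a set $\mathcal A$ of configurations, we write
$f_{\mathcal A}$. The probability of $\mathcal A$ is
$\exp[-LM(f_{\mathcal A}-f)]$.

We need an order parameter that ignores the thermal noise of the bond
directions. Let $n$ be a power of $2$, and cut the indices $0,\dots,L$ of each
chain into $n$ blocks $B$ at the points $\lfloor j(L+1)/n\rfloor$. With
$\bar\Delta_B$ the mean of $\Delta_i$ over $B$, put
\begin{equation}
S_2^{c}=\frac12\sum_B|B|\,|\bar\Delta_B|^2,\qquad
S_2^{f}=S_2-S_2^c,\qquad u_n=\frac{2L}{M}S_2^c .
\end{equation}
Thus $u_n$ is the mean square curvature of the chains at resolution $1/n$. It
does not decrease when $n$ is doubled.

Unless stated otherwise, limits are taken as $L,m\to\infty$ with no relation
between $L$ and $m$. The constants $C,c>0$ do not depend on $L$ or $m$.

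\section{Variational technique}
We first bound $f$ from below. For a wave vector $p=(\xi,\eta)$ put $y=w\xi$,
$z=w\eta$, and
\begin{equation}
\mu(p)=\sum_{j\in\mathbb Z}g(y,z+2\pi j).
\end{equation}
For the sphere, $g(y,z)=1$ in the disc $y^2+z^2<\pi^2$, and
$g=2y^2/(y^2+z^2)$ outside it. For the parallel model,
$g=\frac23y^2/(y^2+z^2)$, with $g(0,0)=0$.

\begin{Lemma}\label{L1}
Suppose that $\mu(p)\le A+\alpha\xi^2$ for all $p$. Let
$\beta,\kappa,\varepsilon>0$, and let $n$ be sufficiently large. Then, for large
$L$ and $m$ and every $\mathcal A$,
\begin{equation}\label{lower}
f_{\mathcal A}\ge\frac32(1+\log\kappa-\kappa A)
+\frac12\inf_{\mathcal A}\big[(\beta-3\kappa\alpha-\varepsilon)u_n\big]
-\varepsilon .
\end{equation}
\end{Lemma}

\emph{Proof.} The small number $\varepsilon$ is multiplied by constants without
comment. For vectors $h_i$ on the oriented bonds of the chains, including the
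virtual bonds, define
\begin{equation}\label{dual}
\D^*(h)=\sup_X\Big[2\sum h_i\cdot\tau_i-S_1(X)\Big],
\end{equation}
where all lattice vertices vary freely.

\emph{Step 1: a bound on a torus.} Let the torus have $n_s$ skeleton cells and
lattice directions $e_a$, and let $|h|\le1$. Put
\[
\hat h_a(p)=\frac1{Kn_s}\sum_x h_a(x)e^{-ip\cdot x},\qquad
d_a=K(e^{ip\cdot e_a/K}-1).
\]
Maximizing mode by mode gives
\begin{equation}\label{fourier}
\D^*(h)=n_s\sum_{p\ne0}\frac{|\sum_a\bar d_a\hat h_a|^2}{\sum_a|d_a|^2}.
\end{equation}
In the parallel model the numerator has one term. When it has three, we bound
the fraction by $\sum_a|\hat h_a|^2$ for $|p|<\pi/w$, and by
$3\sum_a|d_a\hat h_a|^2/\sum_a|d_a|^2$ for the other $p$.

Let $\xi,\eta$ be the components of $p$ along and across $e_a$. Since $h_a$
lives on lines a distance $w$ apart, $|\hat h_a|$ has period $2\pi$ in $z$.
Collecting equal terms gives
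\[
\D^*\le n_s\sum_a\ \sum_{\xi,\ z\bmod2\pi}\mu_K|\hat h_a|^2 .
\]
Here $\mu_K$ is $\mu$ with $y^2/(y^2+z^2)$ replaced by
$\frac32|d_a|^2/\sum_{a'}|d_{a'}|^2$, and with the sum restricted to the
Brillouin zone $|\xi|,|z|\le\pi K$. In this zone $|d_a|\ge2|\xi|/\pi$ and
\[
\sum_{a'}|d_{a'}|^2=|d_a|^2+4K^2\Big(1-\cos\frac\xi{2K}\cos\frac zK\Big)
\ge c|p|^2 .
\]
Hence $\mu_K\le C(1+|\xi|)$, and $\mu_K\to\mu$ uniformly for bounded $\xi$. For
a large $\Xi$ and all large $K$ we therefore have
\[
\mu_K\le A+\varepsilon+\alpha|d_a|^2\,1_{|\xi|\le\Xi}+\varepsilon|d_a|^2 .
\]
By Parseval's identity,
\begin{equation}\label{torus}
\D^*(h)\le(A+\varepsilon)\,\#\{\text{chains}\}
+\alpha K\|P\Delta h\|^2+\varepsilon K\|\Delta h\|^2 ,
\end{equation}
where $\Delta h$ is the difference along the lines and $P$ projects on
$|\xi|\le\Xi$.

Let $Q$ be the averaging over the blocks $B$, each difference across the center
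of a plate being a block by itself. The blocks have length at most $2K/n$, so
the Poincar\'e inequality gives $\|(1-Q)P\|\le2\Xi/n$. For large $n$ it follows
that
\begin{equation}\label{blocks}
\|P\Delta h\|^2\le(1+\varepsilon)\|Q\Delta h\|^2+\varepsilon\|\Delta h\|^2 .
\end{equation}

\emph{Step 2: the choice of $h$.} We take $h_i=\chi_it_i$, with $\chi=1$ in the
parallel model. On the sphere, call a junction a \emph{boundary junction} if it
lies on an edge of the icosahedron. Let $\chi_i$ be the product of the distances
from the midpoint of bond $i$ to those ends of its chain that are boundary
junctions. Then $\chi\ne1$ on only $O(m)$ chains. On each of them
$0<\chi\le1$, $|\Delta\chi|\le C/K$ and $\sum_i\log(1/\chi_i)\le CK$.

Split the bracket in (\ref{dual}) among the twenty faces, giving weight $1/2$ to
the bonds on their edges. Reflecting a face in its sides extends $X$ and $h$ to
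a torus made of six copies of the face. The contribution of the face is
therefore at most one sixth of $\D^*$ on that torus.

At a junction inside a face, opposite virtual bonds have the same $t$, because
the plate is rigid. At a boundary junction, $h=O(1/K)$. Thus the difference of
$h$ across a plate center vanishes, except for $O(m)$ differences of size
$O(1/K)$. Within a chain, the factor $\chi$ enlarges $|\Delta h|$ and its block
mean by at most $C/K$. Equations (\ref{torus}) and (\ref{blocks}) now give, in
both models,
\begin{equation}\label{key}
\D^*(\chi t)\le(A+\varepsilon)M+2L(\alpha S_2^c+\varepsilon S_2)
+C_\varepsilon m .
\end{equation}

\emph{Step 3: integration.} Put $\nu^2=3\kappa L/2$. By (\ref{dual}),
\[
(1-L^{-1})\D\ge2\nu\sum\chi_ir_i-\frac{\nu^2\D^*(\chi t)}{1-L^{-1}} .
\]
With (\ref{key}) and $b'=(\beta-\varepsilon)L^2$, this yields
\begin{multline}\label{split}
\D+bS_2\ge LM\Big[-\frac32\kappa A-\varepsilon
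+\frac12(\beta-3\kappa\alpha-\varepsilon)u_n\Big]\\
+\frac{\D}{L}+2\nu\sum\chi_ir_i+b'S_2^f .
\end{multline}
It remains to integrate the exponential of minus the second line. As variables
we use the positions and rotations of the plates, and $\tau_1,\dots,\tau_{L-1}$
for each chain.

We have $\D\ge K^{-1}\sum|X_J-X_{J'}|^2$, where the sum runs over a spanning
tree of neighboring plate centers. The plates therefore contribute at most
$L^{CM}$.

We drop the terms containing $r_0,r_L,r_{L+1}$. Each remaining length gives
$\int_0^\infty r^2e^{-2\nu\chi r}dr=2\chi^{-3}(6\kappa L)^{-3/2}$. The product
of all the factors $\chi^{-3}$ is at most $e^{CLm}$.

For the directions, note that
$S_2^f=\frac12\sum_B\sum_{i\in B}|\Delta_i-\bar\Delta_B|^2$ and
$|\bar\Delta_B|\le2/|B|$. Replace $\bar\Delta_B$ by the nearest point $v_B$ of
$b^{-1}\mathbb Z^3$. This changes $b'S_2^f$ by $O(1)$ per block. We then sum
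over the at most $Cb^3$ points with $|v_B|\le3/|B|$. After dropping the two
squares that contain $t_L$, we integrate $t_{L-1},\dots,t_1$ in turn, using
\[
\int_{S^2}e^{-b'|t-x|^2/2}dt\le\frac{2\pi}{b'|x|},\qquad
|x|=|t_i+v_B|\ge1-\frac3{|B|}.
\]
The result is at most $L^{Cn}(2\pi/b')^{L}$ per chain.

Altogether the integral is at most
$[\omega(b/b')(\kappa e)^{-3/2}]^{LM}e^{o(LM)}$. With (\ref{split}) this proves
(\ref{lower}). \hfill$\Box$

\medskip
The upper bound on $f$ uses a \emph{trial surface}. This is a continuous,
piecewise smooth map $\gamma$ from the plane, tiled by compartments, to
$\mathbb R^3$, with the following properties.
\begin{itemize}
\item Each translation of the skeleton acts on $\gamma$ as a rigid motion.
\item On each chain, $\gamma$ is smooth and $\gamma'\neq0$.
\item At each junction, the outgoing unit tangents of the chains are the
directions of the corresponding corners of a regular hexagon.
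\end{itemize}
Let $t=\gamma'/|\gamma'|$, and let $D$ be $\sqrt3\int|\nabla\gamma|^2$ per
chain. We denote averages along the chains by $[\,\cdot\,]_c$, and averages over
the plane by $[\,\cdot\,]_s$.

\begin{Lemma}\label{L2}
For every trial surface,
\begin{equation}\label{upper}
\limsup f\le F(\gamma):=\frac32\Big(\log D-\big[\log|\gamma'|^2\big]_c\Big)
+\frac\beta2\big[\,|t'|^2\big]_c .
\end{equation}
\end{Lemma}

\emph{Proof.} Since $F$ is scale invariant, we may assume that $D=3/2$.

\emph{Step 1: transfer to the closed surface.} The altitudes cut the faces of
the icosahedron into 120 right triangles. Fold all of them onto one triangle,
and compose $\gamma$ with this folding. The fold lines are mirror lines of the
skeleton, and their total length is $O(m)$. On the torus we use a bounded
$\gamma$ and restrict it to a fundamental domain, whose seams replace the fold
lines.

Give arbitrary orientations to the $O(m)$ plates within distance $2$ of these
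lines. Replace the chains that meet them by smooth curves with the same end
points and the required end tangents. The end points are a bounded distance
apart. By compactness, the curves can therefore be chosen with uniformly bounded
derivatives and with speeds bounded below. Extend them to the adjacent
compartments with a bounded Lipschitz constant. The resulting map $\Gamma$ has
the same $D$ and the same averages as $\gamma$, up to $O(1/m)$.

We integrate each plate over translations and rotations within $L^{-3}$ of the
position prescribed by $\sqrt L\,\Gamma$. This costs a factor $L^{-CM}$, and the
estimates below are uniform over this range.

\emph{Step 2: an open chain.} Put $s_i=i/(L+1)$, $t_i^0=t(s_i)$,
$\bar r_i=|\Gamma'(s_i)|/\sqrt L$ and $\sigma_i=\sin\pi s_i$. Choose
$r_1,\dots,r_L$ independently, with densities proportional to
$r^2e^{-3r/\bar r_i}$. Let $\zeta_i\in\mathbb R^2$ be an independent Gaussian
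bridge with $\zeta_0=\zeta_{L+1}=0$ and weight
$\exp(-\frac b2\sum|\Delta\zeta_i|^2)$. Identify $\zeta_i$ with a vector normal
to $t_i^0$ by a smooth orthonormal frame, and let $t_i$ be the direction of
$t_i^0+\zeta_i$.

The quantity $\frac b2\sum|\Delta\zeta_i|^2$ has mean $L$, and
$\sum3r_i/\bar r_i$ has mean $3L$. Both have variance $O(L)$, as does the
centered Gaussian variable $b\sum\Delta t_i^0\cdot\Delta\zeta_i$. The partial
sums of $\Delta\zeta_i$ and of $(r_i-\bar r_i)t_i^0$ have variances $O(1/L)$ and
$O(1)$. By the inequalities of Chebyshev and Kolmogorov, there is a set
$G\subset\mathbb R^{3L}$ of probability at least $1/2$ on which the first three
quantities are within $L^{2/3}$ of their means, and
\begin{gather*}
\max|\zeta_i|\le L^{-1/3},\qquad \sum r_i^2\le C,\qquad
\sum\sigma_ir_i\ge c\sqrt L,\\
\max_j\Big|\sum_{i\le j}(\tau_i-\bar r_it_i^0)\Big|\le CL^{1/6}.
\end{gather*}
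On $G$ we have
$\Delta_i=\Delta t_i^0+\Delta\zeta_i+O(L^{-1/3})(|\Delta\zeta_i|+1/L)$. The
bending energy of the chain is therefore
\begin{equation}\label{bend}
bS_2=L+\frac\beta2L\int_0^1|t'|^2ds+o(L).
\end{equation}
The probability density is explicit. Its upper bound on $G$ gives
\begin{equation}\label{vol}
{\rm vol}\,G\ge e^{-o(L)}\prod_{i=1}^L\frac{2\pi e}b\,\frac{2e^3\bar r_i^3}{27}.
\end{equation}

\emph{Step 3: closing the chain.} Let $d$ be the vector between the two corners
that the chain must join. For $|q|<1$ the map
$T_q:\tau_i\mapsto\tau_i+\sigma_ir_iq$ is injective, with Jacobian
$\prod(1+\sigma_it_i\cdot q)$. Each $\tau\in G$ is closed by exactly one $q$,
namely $q=(d-\sum\tau_i)/\sum\sigma_ir_i$, and $|q|\le CL^{-1/3}$.

Let $G'$ be the set of closed chains so obtained, measured by the Lebesgue
measure of their $L-1$ vertices. Changing variables to $T_q\tau$ gives
\[
{\rm vol}\,G=\int d^3q\int_Gd\tau\,\Big(\sum\sigma_ir_i\Big)^3
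\delta\Big(\sum(T_q\tau)_i-d\Big)\le e^{CL^{2/3}}\,{\rm vol}\,G' .
\]
The map $T_q$ replaces $|\Delta_i|$ by at most $(1+C|q|)|\Delta_i|+C|q|/L$. Hence
(\ref{vol}) holds for $G'$, and so does (\ref{bend}) as an upper bound.

\emph{Step 4: the Gaussian energy.} Write $X=\sqrt L\,\Gamma+Y$ on the chains
and plates, and put $Y=0$ on the rest of the compartment boundaries. Around each
compartment, $|Y|\le CL^{1/6}$ and $\sum|\Delta Y|^2\le C$. Extend $Y$ along rays
to the center of the compartment, multiplied by a linear cutoff of depth
$L^{2/3}$ lattice rows. The energy of this extension is at most
\[
C\Big(L^{2/3}\sum|\Delta Y|^2+L^{-2/3}\sum|Y|^2\Big)=O(L^{2/3})
\]
per compartment. Since $S_1(\sqrt L\,\Gamma)=LM(D+o(1))$, the triangle inequality
gives $\D\le LM(3/2+o(1))$. Multiplying (\ref{vol}) over the chains and using
(\ref{bend}), we obtain $Z/Z_0\ge\omega^{LM}e^{-LM(F+o(1))}$. \hfill$\Box$

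\section{Results}
We begin with the model of \cite{EEOK} itself. Put
\begin{equation}
\beta_-=\frac{799}{8526}=0.0937\ldots,\qquad
\beta_+=\frac{9(\pi^2-4)}{8\pi^2}=0.669\ldots
\end{equation}

\begin{Theorem}\label{T1}
Consider the sphere with rigid junctions of any fixed size, and let
$b=\beta L^2$.
\begin{enumerate}
\item[(i)] If $\beta>\beta_+$, then $f\to0$ and $b\langle S_2\rangle/N_S'\to1$.
For every $n$, $u_n\to0$ in probability.
\item[(ii)] If $\beta<\beta_-$, then $\limsup f<0$. There is $\delta>0$ such
that, for all large $n$, the probability of $u_n>\delta$ tends to one.
\item[(iii)] Both $\liminf f$ and $\limsup f$ equal $\frac34\log\beta+O(1)$ as
$\beta\to0$.
\end{enumerate}
Along any sequence $L,m\to\infty$ the free energy has convergent subsequences.
Every limit fails to be analytic at some point of $[\beta_-,\beta_+]$.
\end{Theorem}

\emph{Proof.} We first estimate $\mu$. By symmetry and periodicity, let $y\ge0$
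and $0\le z\le\pi$. Put $a=(\pi^2-4)/(2\pi^2)=0.297\ldots$ If $y^2+z^2<\pi^2$,
then
\[
\mu\le1+2y^2\sum_{j\ne0}(z+2\pi j)^{-2}\le1+ay^2,
\]
because the sum is even and convex in $z$, and so is largest at $z=\pi$. If
$y^2+z^2\ge\pi^2$, then
\begin{equation}\label{sum}
\mu=\sum_j\frac{2y^2}{y^2+(z+2\pi j)^2}=\frac{y\sinh y}{\cosh y-\cos z}
\le y\coth\frac y2 .
\end{equation}
For $z\ge\pi/2$ this is at most $y\le1+y^2/4$. For $z<\pi/2$ we have $y>2.72$,
so that $\mu\le1.15y\le1+ay^2$. In all cases,
\begin{equation}\label{mubounds}
\mu\le1+ay^2=1+\tfrac13\beta_+\xi^2,\qquad \mu\le2+|\xi| .
\end{equation}

(i) The plane has $F=0$, so $\limsup f\le0$ for every $\beta$. Apply
Lemma~\ref{L1} with $A=\kappa=1$ and $\alpha=\beta_+/3$. For $\beta>\beta_+$ it
gives $\liminf f\ge0$. Concavity and (\ref{deriv}) then give the limit of
$b\langle S_2\rangle/N_S'$. With $\mathcal A=\{u_n>\delta\}$ and $\varepsilon$
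small, the same lemma keeps $f_{\mathcal A}-f$ above a positive constant. This
proves that $u_n\to0$ for large $n$, and hence for all $n$.

(ii) We roll the plane into a cylinder of small curvature $k$ and let it relax.
Take coordinates $(x_1,x_2)$ with one family of chains along $x_1$, and put
\[
\gamma=\Big(\frac{\sin kx_1}k,\;x_2,\;\frac{1-\cos kx_1}k\Big)
+k\phi\,(-\sin kx_1,\;0,\;\cos kx_1).
\]
In barycentric coordinates on each compartment, the function $\phi$ is
\[
\phi=-\frac16\lambda_1^2\lambda_2^2
+\frac7{12}\big(\lambda_2^2\lambda_3^2+\lambda_3^2\lambda_1^2\big)
+\lambda_1\lambda_2\lambda_3 ,
\]
where the side $\lambda_3=0$ is parallel to $x_1$. This function is continuous
and periodic, and it vanishes to second order at the junctions. Hence $\gamma$
is a trial surface. If $\vartheta$ is the angle between a chain and the $x_1$
axis, then, up to $O(k^3)$,
\begin{align*}
\log D&=k^2\big[\tfrac12|\nabla\phi|^2-\phi\big]_s,\\
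[\log|\gamma'|^2]_c&=k^2\big[\phi'^2-2\phi\cos^2\vartheta\big]_c,\\
[\,|t'|^2]_c&=k^2\big[\cos^4\vartheta+\phi''^2\big]_c .
\end{align*}
The surface averages follow from
$[\lambda_1^i\lambda_2^j\lambda_3^l]_s=2\,i!\,j!\,l!/(i+j+l+2)!$ and
$\nabla\lambda_i\cdot\nabla\lambda_j=2\delta_{ij}-2/3$. The mean square gradient
is $1/63$ for each quartic term and $1/45$ for the cubic term. The mean product
of the gradients of any two different terms is $-4/945$. Thus
\[
[\phi]_s=\frac1{36},\qquad [\,|\nabla\phi|^2]_s=\frac{77}{3240}.
\]
On a chain, $\phi$ is a multiple of $s^2(1-s)^2$, and
\[
[\phi'^2]_c=\frac{17}{3780},\quad [2\phi\cos^2\vartheta]_c=\frac1{360},\quad
[\cos^4\vartheta+\phi''^2]_c=\frac38+\frac{17}{90}.
\]
Inserting these values in (\ref{upper}) gives
\begin{equation}
F=\frac{k^2}2\Big(\frac{203}{360}\beta-\frac{799}{15120}\Big)+O(k^3)
=\frac{203}{720}(\beta-\beta_-)k^2+O(k^3).
\end{equation}
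For $\beta<\beta_-$ we can fix $k$ so that $F<0$. On the other hand,
Lemma~\ref{L1} with $A=\kappa=1$ gives
$f_{\mathcal A}\ge-\varepsilon-(\beta_++\varepsilon)\delta/2$ for
$\mathcal A=\{u_n\le\delta\}$. This exceeds $F/2$ when $\delta$ and
$\varepsilon$ are small, so the probability of $\mathcal A$ tends to zero.

(iii) Let $k=\beta^{-1/2}\ge1$. By (\ref{mubounds}), Lemma~\ref{L1} applies with
$A=2+k$, $\alpha=1/(4k)$ and $\kappa=1/k$. It gives
$\liminf f\ge\frac34\log\beta-3$.

For the upper bound, round $k$ up to a multiple of $2\pi$. Map each chain of
direction $e_a$ to the circle $(e_a\sin ks-e_\perp\cos ks)/k$, where $e_\perp$
is normal to the plane. Extend this map along rays, with a linear cutoff of
depth $c/k$. Then $|\gamma'|=1$, $|t'|=k$ and $D\le C/k$. Hence
$F\le\frac34\log\beta+C$.

Finally, Lemma~\ref{L1} with a small $\kappa$ bounds $f$ from below at every
$\beta$. The concave functions $f+\log\beta$ are thus locally bounded and have
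convergent subsequences. A limit of $f$ vanishes above $\beta_+$ and is negative
below $\beta_-$. It cannot be analytic at every point in between.
\hfill$\Box$

\medskip
The proof shows why the scale is $L^2$. When the skeleton is rolled, the
compartments cut across the arc. This lowers the free energy by an amount of
order $Lk^2$ per chain, while the bending costs an amount of order $bk^2/L$.

The simulations of \cite{EEOK} place the transition for $L=11$ between $b=12.3$
and $b=12.4$. This is $b/L^2\simeq0.10$, close to $\beta_-$, although $L=11$ is
too small for the agreement to be a test of the limit. By (\ref{deriv}), part
(iii) also predicts that $b\langle S_2\rangle/N_S'$, averaged over $\log\beta$,
approaches $7/4$ deep in the bent phase.

Next we turn to the parallel model, for which the two lemmas give the same
value. Put
\[
W(u)=\frac23\,x\coth x,\qquad x=\frac{\sqrt{3u}}4 .
\]

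\begin{Theorem}\label{T2}
In the parallel model, for every $\beta>0$,
\begin{equation}\label{exact}
\lim f=\min_{u\ge0}\Big[\frac{\beta u}2-\frac32\log W(u)\Big].
\end{equation}
This function has exactly one singularity, at $\beta_c=3/16$. The bending energy
is continuous there. The specific heat $1-\beta^2f''$ of the limit jumps from
$29/14$ just below $\beta_c$ to $1$ above it.
\end{Theorem}

\emph{Proof.} The function $W$ is increasing and concave, since
$x\coth x=1+\sum_{j\ge1}2x^2/(x^2+\pi^2j^2)$. The minimizer $u$ in (\ref{exact})
is therefore unique. It satisfies $\beta\ge3W'(u)/W(u)$, with equality if $u>0$.

The sum in (\ref{sum}) gives
\[
\mu\le W(\xi^2)\le W(u)+W'(u)(\xi^2-u).
\]
Apply Lemma~\ref{L1} with $A=W-uW'$ and $\alpha=W'$, and let $\kappa$ increase
to $1/W$. The resulting lower bound is the right side of (\ref{exact}).

For the upper bound take $k>0$ and
\[
\gamma=\frac{\cosh k(x_2-w/2)}{k\cosh(kw/2)}\,(\cos kx_1,\;\sin kx_1,\;0),
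\qquad 0\le x_2\le w,
\]
extended periodically in $x_2$. Here $|\gamma'|=1$, $|t'|=k$ and
$D=2\sqrt3\tanh(kw/2)/k=1/W(k^2)$. Lemma~\ref{L2}, optimized over $k$, proves
(\ref{exact}).

The function $3W'/W$ is analytic and has a negative derivative. It decreases to
zero from its expansion $3/16-21u/1280+O(u^2)$ at the origin. Thus $u=0$ for
$\beta\ge3/16$, and $u\simeq\frac{1280}{21}(\frac3{16}-\beta)$ just below. The
remaining statements follow from $f'=u/2$. \hfill$\Box$

\medskip
Lastly we return to the sphere and consider large junctions, a regime that was
avoided in \cite{EEOK}.

\begin{Theorem}\label{T3}
Consider the sphere with $L=1$ and $b=\varrho R^2$, where $\varrho>0$. As
$R,m\to\infty$, with no relation between them,
\begin{equation}\label{kink}
-\frac{\log Z}{MR^2}\to c_0+4\min\Big(0,\ \varrho-\frac1{21}\Big),
\end{equation}
where $c_0$ does not depend on $\varrho$. The transition is of first order:
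$\langle S_2\rangle/N_S'$ tends to $2$ for $\varrho<1/21$ and to $0$ for
$\varrho>1/21$.
\end{Theorem}

\emph{Proof.} A compartment now has one inner vertex, which is joined to six
corners. In cyclic order, the corners are connected by vectors
$\tau_1,\rho_3,\tau_2,\rho_1,\tau_3,\rho_2$. The $\tau_i$ are the bonds of the
three chains, and the $\rho_i$ are plate edges of length $R$. The energy of the
six inner bonds is least when the inner vertex is at the centroid of the
corners. With $\{i,j,l\}=\{1,2,3\}$, this minimum is
\begin{multline*}
\frac23\sum_l\Big|\rho_l+\frac{\tau_i+\tau_j}2\Big|^2+\frac12\sum_i|\tau_i|^2\\
=2R^2+\frac23\sum_i\tau_i\cdot(\rho_j+\rho_l)+\frac23\sum_i|\tau_i|^2
+\frac16\Big|\sum_i\tau_i\Big|^2 .
\end{multline*}
Each chain belongs to two compartments. If both its plates are hexagons, the
four plate edges at its ends, oriented with the chain, add up to $R(t_0+t_2)$.
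Drop the last square above, and put $x=t_1\cdot(t_0+t_2)\in[-2,2]$. Apart from a
constant, a chain of length $r$ then contributes
\[
\frac73r^2+\frac23Rrx+b(2-x)\ \ge\
R^2\Big[\varrho(2-x)-\frac{\min(x,0)^2}{21}\Big].
\]
The bracket is concave in $x$, so its minimum is attained at $x=\pm2$. That
minimum is $4\min(0,\varrho-1/21)$. The twelve pentagons change the total bound
by $O(R^2)$.

This bounds $\min S$ from below. Moreover,
\[
Z\le e^{-(1-R^{-2})\min S}\int e^{-S_1/R^2}
\le e^{-(1-R^{-2})\min S}R^{CM},
\]
where the last integral is estimated along a spanning tree. Hence the lower
limit of the left side of (\ref{kink}) is at least the right side.

For the converse, arrange parallel plates periodically in a plane. The spacing
$2R+1$ gives $x=2$ and $r=1$. The spacing $12R/7$ gives $x=-2$ and $r=2R/7$. In
both cases $\sum_i\tau_i=0$, and the corresponding value of the bracket is
attained up to $O(R)$ per chain.

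Transfer the better arrangement to the sphere by the folding used in
Lemma~\ref{L2}, at a cost $O(mR^2)$. Integrate over translations of size
$R^{-1}$ and rotations of size $R^{-2}$. This adds $O(RM)$ to the energy and
gives a volume of at least $R^{-CM}$, which proves (\ref{kink}). The limits of
$\langle S_2\rangle$ follow by concavity, since $N_S'=2M$. \hfill$\Box$

\medskip
The jump in Theorem~\ref{T3} is the largest that $S_2/N_S'$ allows. It occurs in
a low-temperature limit and separates two locally flat arrangements, so it is a
different transition from the collapse observed at $R=0.1$.

\section{Summary and Conclusion}
We have bounded the free energy of the skeleton-supported sphere with rigid
junctions from both sides, uniformly in the size of the surface. For long chains
the bounds agree when $b>0.670L^2$, where the chains are straight. For
$b<0.093L^2$ a rolled surface has a lower free energy, and the chains are bent.
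The transition seen numerically in \cite{EEOK} thus has a proved counterpart for
long chains, and its position grows as the square of the chain length.

The order has been determined in two cases. It is first order on the sphere with
the shortest chains and large plates. It is second order for long parallel
chains. In the limits studied here, support by a skeleton does not by itself
make the transition discontinuous.

Some questions are left open. We have not determined the order of the transition
in Theorem~\ref{T1}, nor shown that its window contains only one singularity. We
have not proved a discontinuity at fixed $L$ and $R$. Finally, $u_n$ measures
flatness on the scale of a compartment, and our bounds do not give the mean
square size of the whole surface.

\end{document}
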